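\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\VE}{VE}
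\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\mon}{mon}

\begin{document}

\title{Lie's second theorem for representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a Hausdorff Lie groupoid $\G$ with Lie algebroid $A$, we determine which representations up to homotopy of $A$, of any length, come from representations up to homotopy of $\G$. If the source fibres are simply connected, a representation of length $n$ integrates exactly when $\lfloor (n+1)/3\rfloor$ successive obstructions can be made to vanish, and we prove that this number is optimal for every $n$. If $\G$ is proper with connected source fibres, one linear obstruction suffices in every length, and the integration is unique. As an application, we show that from length $5$ on integrability need not pass to direct summands, so that the period criterion known in length $2$ has no general analogue.
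\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. A representation of $\G$ on a vector bundle differentiates to a flat $A$-connection. When the source fibres of $\G$ are simply connected, Lie's second theorem says that every flat $A$-connection arises in this way.

Ordinary representations are too scarce for many purposes; for instance, they do not include an adjoint representation. This led Arias Abad and Crainic \cite{AC1,AC2} to \textbf{representations up to homotopy}, in which the vector bundle is replaced by a complex of vector bundles. Arias Abad and Sch\"atz \cite{AS1} constructed a differentiation functor $\Psi$ from representations up to homotopy of $\G$ to those of $A$. Lie's second theorem fails for $\Psi$, and two questions arise:
\begin{enumerate}
\item which global object does a representation up to homotopy of $A$ always determine?
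\item which representations up to homotopy of $A$ come from $\G$ itself?
\end{enumerate}

The first question is answered by higher holonomy. One obtains a representation of the infinite dimensional $\infty$-groupoid of $A$ \cite{BS,AS2}, and this was recently extended to higher Lie algebroids in \cite{HP}. For $2$-term complexes, Brahic and Ortiz \cite{BO} obtain a strict $2$-functor on a path $2$-groupoid.

The second question is posed by Bursztyn, Cabrera and del Hoyo in \cite[Rem.~4.3.9]{BCdH}; see also the introduction of \cite{dHT}. For $2$-term complexes and simply connected source fibres, it was settled by Brahic, Cabrera and Ortiz \cite{BCO}: the representation integrates if and only if the periods of its curvature term along $A$-spheres vanish. In \cite{BO} these periods are identified with a transgression map. Both arguments turn the representation into a Lie algebroid, to which the Crainic--Fernandes theorem applies. This device is not available for longer complexes, and to our knowledge no criterion was known for them. The van Est theorems \cite{Cr,AS1} concern the corresponding linear problem, in the range of degrees given by the connectivity of the source fibres.

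The purpose of this paper is to answer the second question for complexes of any length. We make no assumption on the rank of the differential or of the anchor. We do assume throughout that $\G$ is Hausdorff.

Section 2 collects the background material. In section 3 we treat integration as a descent problem. The manifold $\G^{(k)}$ of composable $k$-tuples carries a Lie algebroid $A_k$, and a representation up to homotopy $\E$ of $A$ has two pull-backs $\s^*\E$ and $\t^*\E$ to $A_1$. An \textbf{integration of order $1$} is a morphism $\Phi_1:\s^*\E\to\t^*\E$ which is the identity along the units. An integration of order $2$ includes a homotopy $\Phi_2$ expressing that $\Phi_1$ is multiplicative, and so on. The passage from each order to the next is obstructed by one explicit class in Lie algebroid cohomology. Our first main result counts the obstructions that matter.

\begin{theoremz}
Let $\G$ have simply connected source fibres, and let $\E$ be a representation up to homotopy of $A$ of length $n$. Then $\E$ integrates to $\G$ if and only if it has an integration of order $\lfloor (n+1)/3\rfloor$. If moreover the real homology of the source fibres vanishes in degrees $0<i<c$, where $c\geq2$, then order $\lfloor (n+1)/(c+1)\rfloor$ suffices.
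\end{theoremz}

For $n=1$ there is no obstruction, which is Lie's second theorem. For $n=2$ there is one, in agreement with \cite{BCO}. For $n\leq 4$ the theorem says that $\E$ integrates exactly when $\s^*\E$ and $\t^*\E$ are quasi-isomorphic. For $n\leq 7$, it suffices that some quasi-isomorphism between them be multiplicative up to homotopy.

Section 4 deals with proper groupoids. The restriction of the first obstruction to the target fibres is the \textbf{monodromy class} $\mon(\E)$. It vanishes when the flat superconnections induced by $\E$ on these fibres are trivial as a smooth family.

\begin{theoremz}
Let $\G$ be proper with connected source fibres. A representation up to homotopy $\E$ of $A$, of any length, integrates to $\G$ if and only if $\mon(\E)=0$. The integration is then unique up to isomorphism.
\end{theoremz}

For compact groupoids and differentials of constant rank, the condition can be checked on one fibre at a time. Without the rank assumption this fails already in length $3$, in contrast with length $2$.

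The obstructions after the first depend on the choices made at earlier stages. In section 5 we use fundamental groupoids to show that their number cannot be reduced, and that the problem is really nonlinear.

\begin{theoremz}
The orders in Theorem 1 are optimal for all $n$ and all $c\geq2$. Moreover, let $\beta:\R^p\times\R^p\to\R^m$ be any alternating bilinear map with integer coefficients. There is a closed manifold $M$, with a linear family of representations up to homotopy of $TM$ of length $5$ parametrized by $H^5(M)\cong\R^m$, whose members integrate to the fundamental groupoid exactly on the set of values of $\beta$.
\end{theoremz}

The same construction gives a non-integrable representation of length $5$ which becomes integrable after adding a trivial line. Thus no condition that passes to direct summands, such as the vanishing of periods, characterizes integrability in general.

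Let us indicate the origin of the tools. The equations for the $\Phi_k$ are those of the twisting cochains of Toledo and Tong \cite{TT}, whose meaning as descent data is explained in \cite{BHW}. The double complex that we use is that of an $\mathcal{LA}$-groupoid \cite{Me}. Section 4 combines the averaging arguments of \cite{WX,Cr,AC2} with an obstruction theory modelled on Cooke's \cite{Co}. The count in Theorem 1 is analogous to the connectivity estimates which tell when a co-H-space is a suspension \cite{Ga}.

\section{Generalities}

All manifolds, including spaces of arrows, are Hausdorff and second countable. Homology and cohomology of spaces have real coefficients. Graded vector bundles have finite rank, and have \textbf{length $n$} if they vanish outside $n$ consecutive degrees.

\subsection{Representations up to homotopy}

It is convenient to treat algebroids and groupoids together, in the language of \cite{Bl}. Let $B$ be a non-negatively graded differential algebra, not necessarily commutative, with $B^0=C^\infty(M)$. For graded vector bundles $E,E'$ over $M$, put
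\[
B(E)=\Gamma(E)\otimes_{B^0}B,\qquad
B(E,E')=\Gamma(E')\otimes_{B^0}B\otimes_{B^0}\Gamma(E^*).
\]
The second space consists of the right $B$-linear maps $B(E)\to B(E')$. The component of $f\in B(E,E')$ in $\Gamma(\Hom(E,E'))$ is its \textbf{leading term} $\bar f$. If $f$ has degree $0$ and $\bar f$ is invertible, then $f$ is invertible, since the other components lower the bundle degree.

A \textbf{$B$-connection} on $E$ is an operator $D$ of degree $1$ on $B(E)$ such that $D(\xi b)=(D\xi)b+(-1)^{|\xi|}\xi\,db$. Its \textbf{curvature} $D^2$ belongs to $B(E,E)$ and satisfies the Bianchi identity $[D,D^2]=0$. For flat connections, $B(E,E')$ is a complex, whose cocycles of degree $0$ are the \textbf{morphisms}. A homomorphism $\varphi:B\to B'$ which is the identity in degree $0$ acts on connections and on maps by extension of scalars, denoted $\varphi_*$.

Let $\Omega(A)$ be the algebra of forms of a Lie algebroid $A$. Let $C(\G)$ be the algebra of normalized smooth cochains of a Lie groupoid $\G$, with the cup product and the differential $\delta=\sum(-1)^id_i^*$.

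\begin{definition}[\cite{AC1,AC2}]
A \textbf{representation up to homotopy} of $A$ is a graded vector bundle with a flat $\Omega(A)$-connection. A (unital) representation up to homotopy of $\G$ is a graded vector bundle with a flat $C(\G)$-connection.
\end{definition}

In both cases the leading term of the connection is a differential $\partial$ on the bundle. Representations up to homotopy of Lie algebroids can be pulled back along Lie algebroid morphisms, and $\Hom(\E,\E')$ is again such a representation. We write $\Omega(A,\E)$ for the complex of $\E$-valued forms, and we use the letters $D$ and $\partial$ for all induced differentials. A morphism $f$ is a \textbf{quasi-isomorphism} if $\bar f$ is one at every point.

\begin{lemma}\label{lem:he}
A quasi-isomorphism of representations up to homotopy of a Lie algebroid is a homotopy equivalence.
\end{lemma}
\begin{proof}
The complex underlying its cone is pointwise exact, so it has a smooth contraction $h$. The cocycle $[D,h]$ has leading term $\id$, hence is invertible, and $h[D,h]^{-1}$ contracts the cone.
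\end{proof}

We shall also use the usual normalization operator of a cosimplicial vector space $X^\bullet$,
\begin{equation}\label{eq:pi}
\pi=(1-d^ks^{k-1})\cdots(1-d^2s^1)(1-d^1s^0):X^k\to X^k.
\end{equation}
It is a projection onto $\bigcap_j\ker s^j$, because the image of the $j$ rightmost factors is killed by $s^0,\dots,s^{j-1}$. This uses only the cosimplicial identities that involve a codegeneracy. Moreover $\pi d^i=0$ for $1\leq i\leq k$, because the $i-1$ rightmost factors preserve the image of $d^i$ and the next one kills it. The coface $d^0$ plays no role in these facts.

\subsection{The differentiation functor}

Let $A$ be the Lie algebroid of $\G$. The van Est map $\VE:C(\G)\to\Omega(A)$ is a homomorphism of differential graded algebras, is the identity in degree $0$, and is natural with respect to Lie groupoid morphisms \cite{WX,Cr,AS1}. By \cite[Sec.~3]{AS1}, the derivative $\Psi(\V)$ of a representation up to homotopy $\V$ of $\G$ lives on the same bundle, and $\id\otimes\VE$ is a chain map. In other words,
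\[
\Psi=\VE_*.
\]
The signs in \cite{AS1} differ from ours by rescaling $C^k(\G)$ by $(-1)^{k(k-1)/2}$.

\begin{definition}
A representation up to homotopy $\E$ of $A$ \textbf{integrates} to $\G$ if it is isomorphic to $\Psi(\V)$ for some representation up to homotopy $\V$ of $\G$.
\end{definition}

\subsection{Representations along the fibres of a submersion}

The next lemma is a form of homotopy invariance; compare \cite{BF}.

\begin{lemma}\label{lem:ode}
Let $A'\to N$ be a Lie algebroid, $J$ an open interval, and $\W$ a representation up to homotopy of $A'\times TJ$. For every $y\in J$, the restriction $\Omega(A'\times TJ,\W)\to\Omega(A',\W|_{N\times\{y\}})$ induces an isomorphism in cohomology.
\end{lemma}
\begin{proof}
Trivialize the bundle along $J$, and write forms as $\alpha+d\tau\wedge\beta$, where $\alpha,\beta$ are forms on $A'$ depending on $\tau\in J$. Then
\[
D(\alpha+d\tau\wedge\beta)=D'\alpha+d\tau\wedge(L\alpha-D'\beta),
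\]
where $L$ commutes with $D'$ and is the sum of $\partial/\partial\tau$ and a bundle endomorphism. By the theory of linear differential equations, $L$ is surjective, and evaluation at $y$ is bijective on $\ker L$. The first fact shows that the inclusion of the subcomplex $\ker L$ induces an isomorphism in cohomology, and the second concludes the proof.
\end{proof}

Let $q:P\to N$ be a submersion. A \textbf{box} is an open set $U\times Q\subset P$, with $Q$ an open cube, on which $q$ is the first projection. Over a box, the pull-back Lie algebroid $q^!A'$ is $A'|_U\times TQ$. Iterating Lemma \ref{lem:ode}, we get the following for forms with values in any representation up to homotopy of $q^!A'$.
\begin{quote}
$(*)$ If $U'\subset U$ is open, $Q'\subset Q$ is an open cube and $y\in Q'$, then the restrictions from $U'\times Q$ to $U'\times Q'$ and to $U'\times\{y\}$ induce isomorphisms in cohomology.
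\end{quote}
For $A'=0$, the pull-back is the vertical bundle $\ker dq$.

\begin{lemma}\label{lem:conn}
Suppose that $q$ has connected fibres and a section $u$. Let $\W$ be a representation up to homotopy of $\ker dq$, on a graded bundle $W$.
\begin{itemize}
\item[i)] If $(W,\partial)$ is exact at the points of $u(N)$, it is exact at every point.
\item[ii)] If $\Xi\in\Omega(\ker dq,\W)$ is closed and $\bar\Xi$ vanishes along $u(N)$, then $\bar\Xi\in\partial\,\Gamma(W)$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply $(*)$ to a single fibre. It shows that the dimension of the cohomology of $(W,\partial)$ is locally constant along the fibre, which gives i).

For ii), consider the set of points near which $\Xi$ is $D$-exact. By $(*)$, it contains $(x,y)\in U\times Q$ if and only if $\Xi$ is exact on $U'\times Q$ for some neighbourhood $U'$ of $x$. So it is open and closed in each fibre. It contains $u(N)$, by $(*)$ for a box in which $u(U)=U\times\{y\}$. Hence $\Xi$ is locally $D$-exact, and $\bar\Xi$ is locally $\partial$-exact. Since $\partial$ is linear over functions, a partition of unity gives a global primitive.
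\end{proof}

\section{Integration as a descent problem}

\subsection{The simplicial Lie algebroid of a Lie groupoid}

Let $\G^{(k)}$ be the manifold of strings $g=(g_1,\dots,g_k)$ with $\s(g_i)=\t(g_{i+1})$. We denote the faces by $d_i$, the degeneracies by $s_i$, and the vertices by $v_0(g)=\t(g_1)$ and $v_i(g)=\s(g_i)$. The groupoid $\G^{k+1}$ acts on $\G^{(k)}$ by
\[
(h_0,\dots,h_k)\cdot(g_1,\dots,g_k)=(h_0g_1h_1^{-1},\dots,h_{k-1}g_kh_k^{-1}).
\]
The action groupoid $\G_k$ is the groupoid of functors $[k]\to\G$ and natural transformations. Hence the $\G_k$ form a simplicial Lie groupoid, and their Lie algebroids $A_k\to\G^{(k)}$ form a simplicial Lie algebroid with $A_0=A$. We use the same letters for its structure maps. There are two useful descriptions of $A_k$:
\begin{itemize}
\item as a vector bundle, $A_k=\bigoplus_{i=0}^kv_i^*A$. On an element $(g;a_0,\dots,a_k)$, the face $d_i$ omits $a_i$ and the degeneracy $s_i$ repeats it;
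\item as a Lie algebroid, $A_k=v_0^!A$. Indeed, natural transformations between two given functors correspond bijectively to their components $h_0$.
\end{itemize}

A form on $A_k$ is \textbf{normalized} if its pull-back by every degeneracy vanishes. Let $\D^{k,q}$ be the space of normalized $q$-forms on $A_k$. We write its elements as $\eps^k\alpha$, where $\eps$ is a symbol of degree $1$. Then $\D=\bigoplus\D^{k,q}$ is a differential graded algebra with $\D^0=C^\infty(M)$:
\[
d_\D(\eps^k\alpha)=(-1)^k\eps^kd\alpha+\eps^{k+1}\delta\alpha,\qquad
(\eps^k\alpha)(\eps^l\beta)=(-1)^{|\alpha|l}\eps^{k+l}\,\alpha\cup\beta .
\]
Here $\alpha\cup\beta$ is the product of the pull-backs of $\alpha$ and $\beta$ by the front and back faces. The projections to $k=0$ and to $q=0$ are surjective homomorphisms
\[
\Omega(A)\xleftarrow{\ \iota\ }\D\xrightarrow{\ \kappa\ }C(\G).
\]

\subsection{A factorization of the van Est map}

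\begin{proposition}\label{prop:sigma}
There is a homomorphism of differential graded algebras $\sigma:C(\G)\to\D$ with $\kappa\sigma=\id$ and $\iota\sigma=\VE$.
\end{proposition}
\begin{proof}
A $q$-simplex in the nerve of $\G_k$ is a functor $z:[k]\times[q]\to\G$. For $f\in C^{k+q}(\G)$ put
\[
f^{k,q}(z)=\sum_\gamma\operatorname{sgn}(\gamma)\,f(z\circ\gamma),
\]
where $\gamma:[k+q]\to[k]\times[q]$ runs through the shuffles. This is the transpose of the Eilenberg--Zilber map, which is a natural morphism of differential coalgebras on normalized chains \cite[\S17]{EM}. Thus $f\mapsto\sum\eps^kf^{k,q}$ is a homomorphism to the normalized total algebra of $C(\G_\bullet)$, formed with the same signs as $\D$. By naturality of the van Est map, $\sigma(f)=\sum\eps^k\VE(f^{k,q})$ is a homomorphism as well. If $q=0$ or $k=0$, there is only one shuffle and $f^{k,q}=f$. This gives the two identities.
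\end{proof}

\begin{lemma}\label{lem:rows}
For $q>0$, the differential graded $C(\G)$-bimodule $(\D^{\bullet,q},\delta)$ is contractible.
\end{lemma}
\begin{proof}
For $0\leq j\leq k$, define a vector bundle map $\tau_j:A_k\to A_{k+1}$ by
\[
\tau_j(g;a_0,\dots,a_k)=(s_jg;\,\underbrace{0,\dots,0}_{j+1},a_j,\dots,a_k).
\]
The first description of $A_k$ shows that these maps form a simplicial homotopy between $d_0\tau_0=\id$ and the fibrewise zero map $d_{k+1}\tau_k$. Therefore $h=\sum(-1)^j\tau_j^*$ preserves normalized forms, and $\delta h+h\delta=\id$ on $q$-forms for $q>0$.

Let $f\in C^p(\G)$ and $\alpha\in\D^{l,q}$. Since $f$ is normalized, $\tau_j^*(f\cup\alpha)$ vanishes for $j<p$, and it equals $f\cup\tau_{j-p}^*\alpha$ for $j\geq p$. Likewise, $\tau_j^*(\alpha\cup f)$ vanishes for $j\geq l$, and equals $\tau_j^*\alpha\cup f$ for $j<l$. Hence $h(f\alpha)=(-1)^pf\,h(\alpha)$ and $h(\alpha f)=h(\alpha)f$.
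\end{proof}

\begin{theorem}\label{thm:descent}
For every Lie groupoid $\G$, the functor $\kappa_*$ is a quasi-equivalence from flat $\D$-connections to representations up to homotopy of $\G$. Every flat $\D$-connection $\DD$ satisfies $\iota_*\DD\cong\Psi(\kappa_*\DD)$. A representation up to homotopy $(E,D)$ of $A$ integrates to $\G$ if and only if $D=\iota_*\DD$ for a flat $\D$-connection $\DD$ on $E$.
\end{theorem}
\begin{proof}
Let $\DD,\DD'$ be flat $\D$-connections on $E,E'$, and put $\V=\kappa_*\DD$, $\V'=\kappa_*\DD'$. Filter the complex $\D(E,E')$ by the form degree $q$. The filtration is finite in each total degree, and its quotients are
\[
\Hom_{C(\G)}\bigl(\V,\ \V'\otimes_{C(\G)}\D^{\bullet,q}\bigr).
\]
They are acyclic for $q>0$, by Lemma \ref{lem:rows}. So $\kappa_*$ is surjective with acyclic kernel on complexes of maps. It is surjective on objects because $\kappa\sigma=\id$.

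In particular, the identity of $\V$ lifts to a morphism $\DD\to\sigma_*\V$. Its leading term is $\id$, so it is an isomorphism. Applying $\iota_*$ gives $\iota_*\DD\cong\VE_*\V=\Psi(\V)$.

Finally, let $f:\Psi(\V)\to(E,D)$ be an isomorphism, for some representation up to homotopy $\V$ of $\G$. Lift $f$ to a $\D$-linear map of degree $0$. The lift is invertible, and it transports $\sigma_*\V$ to a flat $\D$-connection that restricts to $D$.
\end{proof}

\subsection{Integrations of finite order}

Fix a representation up to homotopy $\E=(E,D)$ of $A$, of length $n$. Let
\[
N_k(\E)\subset\Omega\bigl(A_k,\Hom(v_k^*\E,v_0^*\E)\bigr)
\]
be the subcomplex of normalized forms. It lives in degrees $\geq 1-n$, and $\D(E,E)=\bigoplus\eps^kN_k(\E)$. We denote by $F^k$ the sum of the terms involving $\eps^l$ with $l\geq k$, both in $\D$ and in $\D(E,E)$.

By the Leibniz rule, the $\D$-connections with $\iota_*\DD=D$ are exactly those given on $\xi\in\Omega(A,\E)$ by
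\begin{equation}\label{eq:conn}
\DD\xi=D\xi-\eps\,v_0^*\xi+\sum_{k\geq1}\eps^k\,\Phi_k(v_k^*\xi).
\end{equation}
Here $\Phi_k\in\Omega(A_k,\Hom(v_k^*\E,v_0^*\E))$ has total degree $1-k$, is normalized for $k\geq2$, and $s_0^*\Phi_1=\id$. For a normalized form $\eta$ on $A_l$ with values in $v_0^*E$, one then has
\[
\DD(\eps^l\eta)=(-1)^l\eps^lD\eta+\eps^{l+1}\sum_{j=1}^{l+1}(-1)^jd_j^*\eta+\sum_{k\geq1}(-1)^{(k-1)l}\eps^{k+l}\,\Phi_k\cup\eta .
\]
Substituting \eqref{eq:conn} gives $\DD^2=\sum_{k\geq1}\eps^kK_k$, where
\begin{equation}\label{eq:K}
K_k=(-1)^kD\Phi_k+\sum_{j=1}^{k-1}(-1)^jd_j^*\Phi_{k-1}+\sum_{i=1}^{k-1}(-1)^{(i-1)(k-i)}\,\Phi_i\cup\Phi_{k-i}.
\end{equation}

\begin{definition}
An \textbf{integration of order $r$} of $\E$ is a sequence $(\Phi_1,\dots,\Phi_r)$ as above such that $K_1=\dots=K_r=0$. For $r=0$ it is the empty sequence.
\end{definition}

The first two equations read
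\[
D\Phi_1=0,\qquad D\Phi_2=d_1^*\Phi_1-d_2^*\Phi_1\circ d_0^*\Phi_1 .
\]
So $\Phi_1$ is a morphism $\s^*\E\to\t^*\E$ of representations up to homotopy of $A_1$, and it is multiplicative up to the homotopy $\Phi_2$. If the source fibres are connected, then $\Phi_1$ is a homotopy equivalence. To see this, apply Lemma \ref{lem:conn} i) to its cone, restricted to $\ker d\t$, and then Lemma \ref{lem:he}. Here and below we use that inversion exchanges source and target fibres.

\begin{proposition}\label{prop:obs}
An integration of order $k-1$ determines a class
\[
o_k\in H^{2-k}(N_k(\E)),
\]
which vanishes if and only if it extends to order $k$. The representation $\E$ integrates to $\G$ if and only if it has an integration of order $n+1$.
\end{proposition}
\begin{proof}
Complete the given sequence arbitrarily to a connection $\DD$. Its curvature lies in $F^k$, so the Bianchi identity gives $DK_k=0$. The choices of $\Phi_k$ form an affine space over $N_k(\E)^{1-k}$. By \eqref{eq:K}, as $\Phi_k$ varies, $K_k$ runs through exactly one cohomology class $o_k$. For $k>n+1$ we have $2-k<1-n$, so $K_k=0$ automatically. The last assertion now follows from Theorem \ref{thm:descent}.
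\end{proof}

\subsection{The number of obstructions}

For $c\geq1$, consider the following condition on $\G$:
\begin{quote}
$(H_c)$ every source fibre is connected, and its homology vanishes in degrees $0<i<c$.
\end{quote}
Simply connected source fibres satisfy $(H_2)$. The main point is that the connectivity of $N_k(\E)$ grows linearly with $k$.

\begin{theorem}\label{thm:van}
Assume $(H_c)$, and let $\E$ have length $n$.
\begin{itemize}
\item[i)] If $\E$ has an integration of order $1$, then $H^j(N_k(\E))=0$ for all $k\geq1$ and $j\leq ck-n$. Moreover, the inclusion of $N_k(\E)$ in the complex of all forms is injective in cohomology.
\item[ii)] If the source fibres are simply connected, then $H^j(N_1(\E))=0$ for $j\leq c-n$, with no assumption on $\E$.
\end{itemize}
\end{theorem}

The proof is given in Appendix \ref{app}. We deduce a slightly more general form of Theorem 1.

\begin{theorem}\label{thm:main}
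Assume $(H_c)$, let $\E$ have length $n$, and put $r=\lfloor(n+1)/(c+1)\rfloor$. Then $\E$ integrates to $\G$ if and only if it has an integration of order $\max(r,1)$, and every such integration extends to all orders. If the source fibres are simply connected, the same holds with $r$ in place of $\max(r,1)$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:descent}. The inequality $k>r$ is equivalent to $(c+1)k\geq n+2$, that is, to $2-k\leq ck-n$. So, once an integration of order $1$ exists, Theorem \ref{thm:van} i) shows that the group containing $o_k$ is zero for every $k>r$. If $r=0$ and the fibres are simply connected, then $1\leq c-n$, and $o_1=0$ by Theorem \ref{thm:van} ii). We conclude by Proposition \ref{prop:obs}.
\end{proof}

\begin{corollary}\label{cor:low}
Assume $(H_c)$, and let $\E$ have length $n$.
\begin{itemize}
\item[i)] If $n\leq2c$, then $\E$ integrates if and only if there is a quasi-isomorphism $\Phi:\s^*\E\to\t^*\E$ of representations up to homotopy of $A_1$. In this range, direct summands of integrable representations are integrable.
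\item[ii)] If $n\leq3c+1$, then $\E$ integrates if and only if there is such a $\Phi$ with $d_2^*\Phi\circ d_0^*\Phi$ homotopic to $d_1^*\Phi$.
\end{itemize}
\end{corollary}
\begin{proof}
Both conditions are necessary, as one sees by taking $\Phi=\Phi_1$. The bounds on $n$ mean that $r\leq1$ and $r\leq2$, respectively. Put $\phi=s_0^*\Phi$. It is a homotopy equivalence of $\E$, by Lemma \ref{lem:he}.

In case i), write $\phi\psi=\id+D\eta$ with $\psi$ a morphism, and extend $\eta$ to a form $\tilde\eta$ on $A_1$. Then $\Phi\circ\s^*\psi-D\tilde\eta$ is an integration of order $1$. Composing an integration of order $1$ with the inclusion and the projection of a direct summand gives one for the summand.

In case ii), restriction to the units shows that $\phi^2$ is homotopic to $\phi$, so $\phi=\id+D\eta$. Put $\Phi_1=\Phi-D\tilde\eta$. The normalized cocycle $d_1^*\Phi_1-d_2^*\Phi_1\circ d_0^*\Phi_1$ is exact. It has a normalized primitive by the last assertion of Theorem \ref{thm:van} i).
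\end{proof}

\begin{remark}
The same count describes the image of the van Est map up to twice the usual range. Under $(H_c)$, the sequence
\[
H^n(\G)\xrightarrow{\ \VE\ }H^n(A)\xrightarrow{\ \s^*-\t^*\ }H^n(A_1)
\]
is exact for $n\leq2c$. Indeed, $\sigma$ is an isomorphism in cohomology, so $\VE$ and $\iota$ have the same image there. The obstructions to extending a closed $n$-form to a cocycle of $\D$ lie in $H^{n+1-k}(\D^{k,\bullet},d)$. By Lemma \ref{lem:kunneth}, the first is detected in $H^n(A_1)$ and the others vanish.
\end{remark}

\section{Integration over proper groupoids}

\subsection{The monodromy class}

Let $T=\ker d\t\subset A_1$. The restriction of $\t:A_1\to A$ to $T$ is zero, and that of $\s$ is the left invariant Maurer--Cartan form. Thus, over $T$, the representation $\s^*\E$ is a family of flat superconnections on the fibres $\t^{-1}(x)$, while $\t^*\E$ is the family of constant complexes $E_x$.

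\begin{definition}
Let $\Phi\in\Omega(T,\Hom(\s^*\E,\t^*\E))$ be any element of degree $0$ such that $\bar\Phi=\id$ along the units. The \textbf{monodromy class} $\mon(\E)$ is the class of $D\Phi$ in the first cohomology of the subcomplex of forms whose leading term vanishes along the units.
\end{definition}

The class does not depend on $\Phi$, and up to sign it is the restriction of $o_1$. It vanishes exactly when $\Phi$ can be chosen closed. We then call $\Phi$ a \textbf{trivialization}. If the source fibres are connected, a trivialization is a homotopy equivalence, by Lemmas \ref{lem:conn} and \ref{lem:he}.

\subsection{Averaging}

In this subsection $\G$ is proper. A Haar system and a cut-off function \cite{Cr,AC2} give a smooth family of probability densities $\mu_x$ on the fibres $\s^{-1}(x)$. The family is invariant under right translations, and $\s$ is proper on its support.

\begin{lemma}\label{lem:av}
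For every representation up to homotopy $\W$ of $A$, there is a chain map $\av:\Omega(T,\s^*\W)\to\Omega(A,\W)$ which preserves the form degree and is a left inverse of $\s^*$.
\end{lemma}
\begin{proof}
Left translations $L_g$ preserve the Maurer--Cartan form, so they induce chain maps between the complexes of the target fibres. Moreover $\s^*$ identifies $\Omega(A,\W)$ with the left invariant forms. On $\t^{-1}(x)$ put
\[
\av(\omega)=\int_{\s^{-1}(x)}L_g^*\omega\ d\mu_x(g).
\]
This is a chain map that fixes invariant forms. Its values are left invariant because $\mu$ is right invariant.
\end{proof}

\begin{definition}
A \textbf{homotopy action} of $\G$ on $(E,\partial)$ is a smooth family of chain maps $\Delta_g:E_{\s(g)}\to E_{\t(g)}$, equal to the identity at units, such that $\Delta_g\Delta_h-\Delta_{gh}=[\partial,\eta_{g,h}]$ for a smooth family $\eta$ on $\G^{(2)}$.
\end{definition}

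Let $\Delta,\Delta'$ be homotopy actions on $E,E'$. For a section $f$ of $\Hom(v_k^*E,v_0^*E')$ over $\G^{(k)}$, put
\[
\delta_\Delta f=\Delta'\cup f+\sum_{j=1}^k(-1)^jd_j^*f+(-1)^{k+1}f\cup\Delta .
\]
Formulas \eqref{eq:conn} and \eqref{eq:K}, taken in form degree $0$, also describe $C(\G)$-connections. For such connections with $\Phi_1=\Delta$ and $\Phi'_1=\Delta'$, the commutator with $\eps^kf$ is
\begin{equation}\label{eq:comm}
(-1)^k\eps^k\,\partial f+\eps^{k+1}\,\delta_\Delta f \pmod{F^{k+2}}.
\end{equation}

\begin{lemma}\label{lem:X}
Let $X^k$ be the $\partial$-cohomology of the space of normalized smooth sections of $\Hom(v_k^*E,v_0^*E')$. Then $(X^\bullet,\delta_\Delta)$ is a complex, exact in degrees $k>0$.
\end{lemma}
\begin{proof}
Let $Y^k$ be the $\partial$-cohomology of the space of all smooth sections. The terms of $\delta_\Delta$ define cofaces $d^0,\dots,d^{k+1}$, and the degeneracies define codegeneracies. The cosimplicial identities hold on $Y^\bullet$, because $\Delta$ and $\Delta'$ are homotopy actions. Those that involve a codegeneracy hold already for sections. So \eqref{eq:pi} is a projection onto normalized sections commuting with $\partial$, and $X^\bullet$ is the normalized complex of $Y^\bullet$. It thus suffices to prove exactness for $Y^\bullet$. Put
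\[
(hf)(g_1,\dots,g_{k-1})=\int_{\s^{-1}(v_0)}\Delta'_{g^{-1}}\,f(g,g_1,\dots,g_{k-1})\ d\mu(g),
\]
where $v_0$ is the first vertex of $(g_1,\dots,g_{k-1})$. This commutes with $\partial$. On $Y^k$ with $k>0$ we have $hd^0=\id$, since $\Delta'_{g^{-1}}\Delta'_g$ is smoothly homotopic to $\id$. The substitution $g\mapsto gg_1^{-1}$ gives in the same way $hd^1=d^0h$. Clearly $hd^{i+1}=d^ih$ for $i\geq1$. Hence $h\delta_\Delta+\delta_\Delta h=\id$.
\end{proof}

\begin{proposition}\label{prop:rect}
Let $\G$ be proper.
\begin{itemize}
\item[i)] Every homotopy action underlies a representation up to homotopy of $\G$.
\item[ii)] Let $\V,\V'$ be representations up to homotopy of $\G$, with homotopy actions $\Delta,\Delta'$. A chain map $f:E\to E'$ such that $\Delta'_gf-f\Delta_g$ is $\partial$-exact as a smooth section over $\G$ is the leading term of a morphism $\V\to\V'$.
\end{itemize}
\end{proposition}
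\begin{proof}
i) Using \eqref{eq:pi}, we may take $\eta$ normalized. Then $\partial$, $\Delta$ and $-\eta$ define a $C(\G)$-connection with curvature in $F^3$. Suppose that we have a connection beginning with $\partial,\Delta$ whose curvature lies in $F^{k+1}$, with $k\geq2$. By the Bianchi identity and \eqref{eq:comm}, $K_{k+1}$ is $\partial$-closed and its class in $X^{k+1}$ is $\delta_\Delta$-closed. By Lemma \ref{lem:X},
\[
K_{k+1}=\delta_\Delta f+(-1)^{k+1}\partial f',\qquad \partial f=0,
\]
for normalized $f,f'$. Subtract $x=\eps^kf+\eps^{k+1}f'$ from the connection. This does not change $\partial$ or $\Delta$. Since $x^2\in F^{2k}\subset F^{k+2}$, the new curvature lies in $F^{k+2}$. After finitely many steps the curvature vanishes for degree reasons.

ii) Filter the complex of maps from $\V$ to $\V'$ by the $F^k$. The filtration is finite in each degree. By \eqref{eq:comm} and Lemma \ref{lem:X}, the second page of its spectral sequence is concentrated in the column $k=0$. The class of $f$ in $X^0$ is $\delta_\Delta$-closed, so there is a morphism with leading term $f+[\partial,\eta]$ for some bundle map $\eta$. Subtract from it the coboundary of $\eta$.
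\end{proof}

\subsection{The integrability criterion}

\begin{proof}[Proof of Theorem 2]
If $\E$ integrates, it has an integration of order $1$, whose restriction to $T$ is a trivialization.

Conversely, let $\Phi$ be a trivialization and put $\Delta=\bar\Phi$. We claim that $\Delta$ is a homotopy action. Consider the submersion $d_2:\G^{(2)}\to\G$, $(g,h)\mapsto g$, whose fibres are connected. The maps $d_0(g,h)=h$ and $d_1(g,h)=gh$ send its vertical bundle to $T$, and they have the same composite with the Maurer--Cartan form. Since $\Delta_g$ is a chain map which is constant along these fibres,
\[
\Xi=\Delta_g\circ d_0^*\Phi-d_1^*\Phi
\]
is a closed vertical form with values in $\Hom(v_2^*\E,v_0^*\E)$. Its leading term $\Delta_g\Delta_h-\Delta_{gh}$ vanishes when $h$ is a unit. The claim follows from Lemma \ref{lem:conn} ii).

By Proposition \ref{prop:rect} i), $\Delta$ underlies a representation up to homotopy $\V$ of $\G$ on $(E,\partial)$. The component $\Phi_1$ of $\sigma_*\V$ restricts to a trivialization $\Phi^\V$ of $\Psi(\V)$. Its leading term is also $\Delta$, because $\kappa\sigma=\id$. Let $\Theta$ be a homotopy inverse of $\Phi$. The cocycle
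\[
\Theta\circ\Phi^\V\in\Omega\bigl(T,\s^*\Hom(\Psi(\V),\E)\bigr)
\]
has the same leading term as $\Theta\circ\Phi$, which is of the form $\id+[\partial,\eta]$. By Lemma \ref{lem:av}, $\av(\Theta\circ\Phi^\V-D\eta)$ is a morphism $\Psi(\V)\to\E$ with leading term $\id$. It is therefore an isomorphism.

For uniqueness, let $f:\Psi(\V)\to\Psi(\V')$ be an isomorphism. The form $\Phi^{\V'}\circ\s^*f-\t^*f\circ\Phi^\V$ on $T$ is closed. Its leading term $\Delta'_g\bar f-\bar f\Delta_g$ vanishes at units, so it is $\partial$-exact by Lemma \ref{lem:conn} ii). By Proposition \ref{prop:rect} ii), there is a morphism $\V\to\V'$ with the invertible leading term $\bar f$.
\end{proof}

\begin{corollary}
Suppose that $\s:\G\to M$ is proper with connected fibres, and that $\partial$ has constant rank. Then $\E$ integrates if and only if, for every $x\in M$, the flat superconnection $\s^*\E$ on $\t^{-1}(x)$ is quasi-isomorphic to the constant complex $E_x$.
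\end{corollary}
\begin{proof}
A trivialization provides such quasi-isomorphisms. Conversely, assume that they exist. The map $\t$ is a fibre bundle with compact fibres $P_x$, and the complexes $\Omega(P_x,\Hom(\s^*\E,E_x))$ form a smooth family of elliptic complexes. By Lemma \ref{lem:he}, their cohomology is $H(P_x)\otimes H(\End E_x)$, and evaluation at the unit maps it onto $H(\End E_x)$. The dimensions are locally constant, so the harmonic elements of degree $0$ form a smooth vector bundle, which surjects onto the bundle $H^0(\End E)$. A smooth lift of $[\id]$ is a closed form whose leading term along the units is $\id+[\partial,\eta]$, with $\eta$ smooth. Subtracting the coboundary of an extension of $\eta$ gives a trivialization, and Theorem 2 applies.
\end{proof}

\begin{example}
The rank condition cannot be dropped. Let $\G=S^2\times S^2\times\R$ be the constant family of pair groupoids over $S^2\times\R$. Let $x$ be the coordinate on $\R$, and $\nu$ the area form. On the trivial bundle with a basis $e_0,e_1,e_2$ indexed by degree, put
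\[
De_0=e_1\,x^2,\qquad De_1=0,\qquad De_2=e_1\,x\nu .
\]
On each orbit this is isomorphic to a constant complex: this is clear for $x=0$, and for $x\neq0$ one replaces $e_2$ by $e_2-e_0\,\nu/x$. However, a trivialization $\Phi e_j=\sum e_i\phi_{ij}$ would satisfy
\[
d\phi_{11}=x^2\phi_{01},\qquad x^2\phi_{02}-d\phi_{12}=x\,\phi_{11}\nu .
\]
The first equation gives $\phi_{11}=1+O(x^2)$. Integrating the second over $S^2$ then gives $4\pi x=O(x^2)$, which is absurd. So this representation integrates over every orbit, but not over $\G$.
\end{example}

\section{Application to fundamental groupoids}

Let $\G$ be the fundamental groupoid of a connected manifold $M$. Its source fibres are copies of the universal cover, $A=TM$, and $A_k=T\G^{(k)}$. Thus $\D$ is the normalized de Rham double complex of the nerve. Let $M\to Y=K(\pi_1M,1)$ be the classifying map. The simplicial de Rham theorem \cite{BSS,Du}, which is natural and multiplicative, gives ring isomorphisms
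\[
H(\D)\cong H(Y),\qquad H(F^1)\cong H(Y,M).
\]
Under them, $0\to F^1\to\D\to\Omega(M)\to0$ yields the long exact sequence of the pair. Let $b:H^n(M)\to H^{n+1}(Y,M)$ be its connecting map.

\subsection{Representations attached to a closed form}

Let $z$ be a closed $n$-form, with $n\geq2$. Let $\E_z$ be the trivial bundle with a basis $e_0,e_{n-1}$ indexed by degree, and with $De_0=0$, $De_{n-1}=e_0z$. It has length $n$. For $n=5$, let $\E'_z=\E_z\oplus\R e_2$, with $De_2=0$.

\begin{lemma}\label{lem:Ez}
\begin{itemize}
\item[i)] If $z=\iota\zeta$ with $\zeta\in\D^n$ and $d_\D\zeta\in F^{k}$, then $\E_z$ has an integration of order $k-1$.
\item[ii)] $\E_z$ integrates if and only if $b[z]=0$.
\item[iii)] $\E'_z$ integrates if and only if $b[z]$ is a product of two classes in $H^3(Y,M)$.
\end{itemize}
\end{lemma}
\begin{proof}
A $\D$-connection extending $D$ has the form $\DD e_j=\sum e_i\theta_{ij}$, with $\theta_{ij}\in\D^{1+j-i}$. The entries with $i>j$ vanish, since they have degree at most $0$ and restrict to zero. A diagonal entry is $\eps f$, where $f$ is a function on $\G$ vanishing at the units. If $\DD$ is flat, then $df=0$, so $f=0$. We may therefore restrict attention to strictly triangular matrices.

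For $\E_z$ there is a single entry $\zeta$, with $\iota\zeta=z$, and the curvature is $d_\D\zeta$. This proves i), and ii) follows by Theorem \ref{thm:descent}. For $\E'_z$ there are two more entries $\alpha,\alpha'\in F^1$, of degree $3$. Flatness means that they are closed and that $d_\D\zeta=-\alpha\alpha'$. This proves iii).
\end{proof}

\begin{example}
Theorem 2 fails without properness, already in length $3$. Take $M=S^1\times S^2$ and $z=d\theta\wedge\nu$. Since $H^3(Y)=0$, we have $b[z]\neq0$, so $\E_z$ does not integrate. Let $\ell(g)$ be the integral of $d\theta$ along $g$, from $\t(g)$ to $\s(g)$. Then $\Phi e_0=e_0$, $\Phi e_2=e_2+e_0\,\ell\,\s^*\nu$ is a trivialization, so $\mon(\E_z)=0$.
\end{example}

\subsection{Optimality and nonlinearity}

We use the Kan--Thurston theorem \cite{KT} in its finite form \cite{Ma}: every finite connected complex receives an acyclic map from a finite aspherical complex. Recall that a map is acyclic if its homotopy fibre has the integral homology of a point.

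\begin{lemma}\label{lem:KT}
Let $w:S\to Z'$ be a map of simply connected finite complexes with $(c-1)$-connected homotopy fibre, where $c\geq2$, and let $Z$ be its mapping cone. Given $N$, there is a closed manifold $M$ with $(c-1)$-connected universal cover such that, in degrees below $N$,
\[
H(M)\cong H(S),\qquad H(Y)\cong H(Z'),\qquad H(Y,M)\cong\widetilde H(Z),
\]
compatibly with products and with the long exact sequences.
\end{lemma}
\begin{proof}
We may assume $N>c$. Choose an acyclic map $Y\to Z'$ with $Y$ finite and aspherical, and let $X$ be the homotopy pull-back of $w$. The map $X\to S$ is acyclic, so $(Y,X)\to(Z',S)$ induces isomorphisms on the whole cohomology sequence. The homotopy fibre of $X\to Y$ is that of $w$. It is simply connected, so $\pi_1X=\pi_1Y$, and it is homotopy equivalent to the universal cover of $X$. It is also of finite type, so $X$ is homotopy equivalent to a complex with finite skeleta.

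Replace the $N$-skeleton by a homotopy equivalent finite simplicial complex, embed this in a Euclidean space of large dimension, and let $M$ be the boundary of a smooth regular neighbourhood. By general position, the map $M\to X$ is $N$-connected.
\end{proof}

\begin{proof}[Proof of Theorem 3]
For optimality, fix $k\geq1$ and $c\geq2$. The least length for which Theorem 1 requires order $k$ is $n=(c+1)k-1$. So it suffices to find a representation of this length which has an integration of order $k-1$ and does not integrate.

Let $Z=(S^{c+1})^k$, let $Z'$ be the complement of its top cell, and let $w:S^n\to Z'$ be the attaching map. Its homotopy fibre is $(c-1)$-connected: for $k=1$ it is $S^c$, and for $k\geq2$ both spaces are $c$-connected. Take $M$ as in Lemma \ref{lem:KT}, with $N>n+2$. Represent the $k$ generators of $H^{c+1}(Z)$ by cocycles $\alpha_1,\dots,\alpha_k\in F^1$. Their product lies in $F^k$, and its class in $H^{n+1}(F^1)\cong H^{n+1}(Z)$ is not zero. On the other hand, $H^{n+1}(\D)\cong H^{n+1}(Z')=0$. So
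\[
\alpha_1\cdots\alpha_k=d_\D\zeta
\]
for some $\zeta\in\D^n$. The form $z=\iota\zeta$ is closed, and $b[z]=[\alpha_1\cdots\alpha_k]\neq0$. By Lemma \ref{lem:Ez}, $\E_z$ has an integration of order $k-1$ and does not integrate.

For the second assertion, let $Z'$ be a wedge of $p$ three-spheres and $S$ a wedge of $m$ five-spheres. Let $w$ be given on the $l$-th sphere by the sum of Whitehead products $\sum_{i<j}\beta^l_{ij}[u_i,u_j]$, where $u_i$ is the inclusion of the $i$-th three-sphere. The cup product $H^3(Z)\times H^3(Z)\to H^6(Z)$ is then $\beta$, for suitable orientations. Apply Lemma \ref{lem:KT} with $c=2$ and $N>7$. The map $b$ is an isomorphism $H^5(M)\to H^6(Z)=\R^m$. Choose closed representatives $z$ depending linearly on their classes. By Lemma \ref{lem:Ez} iii), $\E'_z$ integrates exactly when $b[z]$ is a value of $\beta$.
\end{proof}

\begin{corollary}
There is a representation up to homotopy of length $5$ of the tangent bundle of a closed manifold which does not integrate to the fundamental groupoid, while its direct sum with a trivial line in the middle degree does.
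\end{corollary}
\begin{proof}
Take for $\beta$ the determinant on $\R^2$, and take $[z]\neq0$. Then $\E'_z$ integrates and $\E_z$ does not.
\end{proof}

By Corollary \ref{cor:low}, length $5$ is the least in which this can happen for simply connected source fibres.

\appendix
\section{Proof of Theorem \ref{thm:van}}\label{app}

We proceed through several lemmas. Since the target map need not be locally trivial, we first pass from the cohomology of individual fibres to that of the family, using Verdier duality. Sheaves are sheaves of real vector spaces, and $\mathsf D^b(M)$ is their bounded derived category.

Let $p:P\to M$ be a submersion. A smooth map $f:P\to P$ with $pf=p$ acts on $H^j(P,p^{-1}\CC)$, naturally in $\CC\in\mathsf D^b(M)$.

\begin{lemma}\label{lem:verdier}
Let $e$ be a finite linear combination of such maps which acts as an idempotent for all $\CC\in\mathsf D^b(M)$. Suppose that $e$ vanishes on $H^j(p^{-1}(x))$ for all $x\in M$ and all $j<m$. Then $e$ vanishes on $H^j(P,p^{-1}\CC)$ for every sheaf $\CC$ and all $j<m$.
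\end{lemma}
\begin{proof}
The relative dualizing complex $\omega=p^!\R_M$ is invertible, and $p^!\CC\cong p^{-1}\CC\otimes\omega$ \cite[Prop.~3.3.2]{KS}. Put $L=Rp_!\omega$. Verdier duality \cite[Thm.~3.1.5]{KS} gives natural isomorphisms
\[
H^j(P,p^{-1}\CC)\cong\Hom(\omega,p^!\CC[j])\cong\Hom(L,\CC[j]).
\]
By the Yoneda lemma, $e$ comes from an idempotent of $L$. Idempotents split in $\mathsf D^b(M)$ \cite{BSch}, so $L$ has a summand $L'$ with
\[
e\,H^j(P,p^{-1}\CC)\cong\Hom(L',\CC[j]).
\]
Take for $\CC$ the skyscraper sheaf $\R$ at $x$. The left hand side is then $eH^j(p^{-1}(x))$, and the right hand side is the dual of the stalk $\HH^{-j}(L')_x$. Hence the cohomology sheaves of $L'$ lie in degrees $\leq-m$. It follows that $\Hom(L',\CC[j])=0$ for every sheaf $\CC$ and every $j<m$.
\end{proof}

The faces $d_1,\dots,d_k$ and all degeneracies commute with $v_0$. So the operator $\pi$ of \eqref{eq:pi} is a linear combination of self-maps of $\G^{(k)}$ over $M$, and it acts as an idempotent on $H^j(\G^{(k)},v_0^{-1}\CC)$.

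\begin{lemma}\label{lem:pi}
Assume $(H_c)$. Then $\pi$ vanishes on $H^j(\G^{(k)},v_0^{-1}\CC)$ for every sheaf $\CC$ and all $j<ck$.
\end{lemma}
\begin{proof}
The coordinates $h_i=g_1\cdots g_i$ identify $v_0^{-1}(x)$ with $P_x^k$, where $P_x=\t^{-1}(x)$. For $1\leq i\leq k$, the face $d_i$ omits $h_i$. By the K\"unneth formula, the common kernel of these $k$ projections in homology is $\widetilde H_\bullet(P_x)^{\otimes k}$, which vanishes in degrees below $ck$. Dually, for $j<ck$ the space $H^j(P_x^k)$ is spanned by the images of $d_1^*,\dots,d_k^*$. These images are killed by $\pi$, and Lemma \ref{lem:verdier} applies.
\end{proof}

\begin{lemma}\label{lem:kunneth}
Assume $(H_c)$, and let $\W$ be a representation up to homotopy of $A$ on a bundle $W$ in degrees $\geq a$. The normalized forms are a direct summand of the complex $\Omega(A_k,v_0^*\W)$, and they have no cohomology in degrees below $a+ck$.
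\end{lemma}
\begin{proof}
The maps occurring in $\pi$ are covered by Lie algebroid endomorphisms of $A_k$ over $A$. So $\pi$ is a chain map, and it projects onto the normalized forms.

Filter $\Omega(A_k,v_0^*\W)$ by the $\Omega(A_k)$-submodules generated by the pull-backs of elements of $\Omega(A,\W)$ of total degree $\geq m$. This is a finite filtration by subcomplexes, and $\pi$ preserves it. Since $A_k=v_0^!A$, the $m$-th quotient is the fibrewise de Rham complex of $v_0$, shifted by $m$, with coefficients in the pull-back of the bundle
\[
W_m=\bigoplus_{i+j=m}\wedge^iA^*\otimes W^j.
\]
By the Poincar\'e lemma with parameters, fibrewise forms give a fine resolution of $v_0^{-1}\CC_m$, where $\CC_m$ is the sheaf of smooth sections of $W_m$. This resolution is natural for maps over $M$. By Lemma \ref{lem:pi}, the image of $\pi$ in the $m$-th quotient has no cohomology in total degrees below $m+ck$. Finally, $W_m=0$ for $m<a$.
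\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van} i)]
An integration $\Phi_1$ of order $1$ is a homotopy equivalence. Pull it back by the simplicial map $A_k\to A_1$ that retains the vertices $0$ and $k$. We obtain a homotopy equivalence $v_k^*\E\to v_0^*\E$, and hence one between the complexes
\[
\Omega\bigl(A_k,\Hom(v_k^*\E,v_0^*\E)\bigr)\quad\text{and}\quad\Omega(A_k,v_0^*\End\E).
\]
The maps and homotopies involved are given by composition with fixed forms, so they preserve normalized forms. Both assertions follow from Lemma \ref{lem:kunneth}, with $\W=\End\E$ and $a=1-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van} ii)]
Let $\mathcal K$ be the complex of sheaves on $\G$ of forms on $A_1=\t^!A$ with values in $\Hom(\s^*\E,\t^*\E)$. Let $\HH^i$ be its cohomology sheaves, let $u:M\to\G$ be the unit section, and put $\CC^i=u^{-1}\HH^i$.

By $(*)$, over each box $U\times Q$ for $\t$, the sheaf $\HH^i$ is the inverse image of a sheaf on $U$. In particular it is locally constant on each target fibre, and hence constant there, since the fibres are simply connected. Transport from the units thus identifies the stalks of $\t^{-1}\CC^i$ and of $\HH^i$. This identification is an isomorphism of sheaves. Indeed, a path from $u(x)$ to a given point of $\t^{-1}(x)$ is covered by finitely many boxes, and a germ of $\CC^i$ at $x$ continues through these boxes over a common neighbourhood of $x$.

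Let $\mathcal N\subset\mathcal K$ be the kernel of restriction to the units. It is a bounded complex of fine sheaves, with global sections $N_1(\E)$. Restriction is surjective and, by $(*)$, induces isomorphisms on the cohomology of the stalks at units. Therefore
\[
\HH^i(\mathcal N)=\ker\bigl(\t^{-1}\CC^i\to u_*\CC^i\bigr).
\]
The map $u^*:H^l(\G,\t^{-1}\CC^i)\to H^l(M,\CC^i)$ is split by $\t^*$. So $H^l(\G,\HH^i(\mathcal N))$ is its kernel, which is the image of $\pi=1-\t^*u^*$. This vanishes for $l<c$, by Lemma \ref{lem:pi} with $k=1$. Since $\HH^i(\mathcal N)=0$ for $i<1-n$, the hypercohomology spectral sequence gives $H^j(N_1(\E))=0$ for $j\leq c-n$.
\end{proof}

\end{document}
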